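\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the box dimension bounds for potential singular points of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Yang bounded the upper box dimensions of the interior and boundary singular sets of suitable weak solutions to the 3D Navier--Stokes equations by $7/6$ and $10/9$.
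We give a short proof of both theorems, which yields $19/17$ and $11/10$.
In the interior, one Galilean transformation replaces the energy estimates at the large scale on which earlier proofs depend.
At the boundary those estimates can simply be omitted.
\end{abstract}

\section{Introduction}

This note concerns the singular set of the incompressible Navier--Stokes equations
\begin{equation}
\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
for a velocity $u$ and a pressure $\Pi$.
Either $\Omega=\R^3$, or $\Omega=\R^3_+$ and $u=0$ on $\partial\R^3_+$.
Regular points are those near which $u$ is H\"older continuous, and all others are singular.
Given a suitable weak solution, we write $\mathcal S_i$ for its singular set when $\Omega=\R^3$, and $\mathcal S_b$ for its set of singular points on the boundary when $\Omega=\R^3_+$.

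By the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, the Hausdorff dimension of $\mathcal S_i$ is at most $1$.
The box dimension counts cylinders of equal size, so its study starts from $\ep$-regularity criteria at one scale.
Examples are the smallness, on the unit cylinder, of any one of
\begin{align}
&\norm{u}_{L^3}+\norm{\Pi}_{L^{3/2}},\notag\\
&\norm{u}_{L^{\infty,2}}+\norm{\nabla u}_{L^2}+\norm{\Pi}_{L^{\lambda,1}}\qquad(\lambda>1),\label{Vas}\\
&\norm{u}_{L^{p,q}}+\norm{\Pi}_{L^1}\qquad(1\le 2/p+3/q<2).\label{HWZ}
\end{align}
These are due to Lin \cite{Lin}, Vasseur \cite{V07}, and He, Wang and Zhou \cite{HWZ}, respectively.
Robinson and Sadowski \cite{RS} bounded the box dimension of $\mathcal S_i$ by $5/3$.
This was lowered to $135/82$ by Kukavica \cite{Ku}, to $45/29$ by Kukavica and Pei \cite{KP}, to $95/63$ by Koh and Yang \cite{KY}, and to $360/277$ by Wang and Wu \cite{WW}.
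After further progress in \cite{RWW,HWZ}, Wang and Yang \cite{WY} reached $7/6\approx1.167$.
In a recent preprint, Lu, Chi and Ren \cite{LCR1} add a second round of energy estimates to the proof in \cite{WY} and obtain $15/13\approx1.154$.

At a flat boundary, $\ep$-regularity criteria were proved by Seregin \cite{S02} and by Gustafson, Kang and Tsai \cite{GKT}.
The box dimension of $\mathcal S_b$ was bounded by $3/2$ in \cite{CY} and by $10/9$ in \cite{WY}, where a new boundary criterion was developed for the purpose.
The preprint \cite{LCR2} combines that criterion with weighted maximal regularity for the Stokes system to obtain the bound $1$.

Our aim is a simpler proof of the two theorems of \cite{WY}.
The only $\ep$-regularity criteria that we quote are the older ones of \cite{V07,GKT}; we need neither \eqref{HWZ} nor any result of \cite{WY}.

Section \ref{S2} states the results and explains the idea.
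Section \ref{S3} fixes the notation, and Section \ref{S4} collects the tools.
The interior case is treated in Section \ref{S5} and the boundary case in Section \ref{S6}.

\section{Main results}
\label{S2}

Below, $\dim_B$ is the parabolic upper box dimension, which dominates the Euclidean one.
As usual in this problem, we stay away from the initial time, so that small backward cylinders fit in the domain.
Put
\[
F=|\nabla u|^2+|u|^{10/3}+|\nabla\Pi|^{5/4}.
\]

\begin{theorem}
\label{thmi}
For every suitable weak solution in $\R^3\times(0,T)$ and every $\tau>0$,
\[
\dim_B(\mathcal S_i\cap\{t\ge\tau\})\le 19/17 .
\]
\end{theorem}

\begin{remark}
Since $19/17\approx1.118$, this contains the bounds $7/6$ of \cite{WY} and $15/13$ of \cite{LCR1}.
The theorem follows by counting disjoint cylinders from the next statement.
\end{remark}

\begin{prop}
\label{propi}
Let $(u,\Pi)$ be a suitable weak solution in $\R^3\times(0,T)$, and let $d=19/17$ and $1<\lambda\le5/4$.
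There are $\delta,\rho_0>0$ such that $z_0=(x_0,t_0)\in\R^3\times(0,T)$ is regular whenever
\begin{equation}
\label{small}
\int_{Q(z_0,\rho)}F\,dxdt<\delta\rho^{\lambda d}
\end{equation}
for some $\rho<\min\{\rho_0,\sqrt{t_0}\}$.
\end{prop}

Like \cite{KY,WW,WY,LCR1}, we pass from the radius $\rho$ to a smaller radius $r=\rho^d$ and apply $\ep$-regularity there.
The use of $|\nabla\Pi|^{5/4}$ comes from \cite{WW}.
By \eqref{small}, the scaled dissipation at radius $r$ is small, so the obstacle is the mean $a(t)$ of $u$ over the ball of radius $\rho$.
The proofs in \cite{WY,LCR1} show in effect that $|a|\ll 1/r$, by estimating each flux in the local energy inequality at radius $\rho$.

We remove the mean instead, by passing to a frame that moves with a constant velocity $c$ close to $a$.
It is then enough that the moving ball of radius $r$ stay in the ball of radius $\rho$ for a time $r^2$.
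This asks only for $|c|\ll\rho/r^2$, which follows from H\"older's inequality.
The idea of exploiting small dissipation through Galilean invariance is borrowed from the work of Vasseur \cite{V10} and of Choi and Vasseur \cite{CV} on higher derivatives, where the frame follows a mollified flow.

At the boundary there is no mean to remove, and the result is as follows.

\begin{theorem}
\label{thmb}
For every suitable weak solution in $\R^3_+\times(0,T)$ and every $\tau>0$,
\[
\dim_B(\mathcal S_b\cap\{t\ge\tau\})\le 11/10 .
\]
\end{theorem}

\begin{remark}
This contains the bound $10/9$ of \cite{WY}.
It is weaker than the bound in \cite{LCR2}, but it needs neither weighted Stokes theory nor the boundary criterion of \cite{WY}.
\end{remark}

\begin{prop}
\label{propb}
Proposition \ref{propi} holds with $d=11/10$ for suitable weak solutions in $\R^3_+\times(0,T)$ and points $z_0\in\partial\R^3_+\times(0,T)$.
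\end{prop}

\section{Notations and definitions}
\label{S3}

For $z=(x,t)$ let
\[
B(x,r)=\{y\in\Omega:|y-x|<r\},\qquad Q(z,r)=B(x,r)\times(t-r^2,t).
\]
When $\Omega=\R^3_+$, centers always lie on the boundary, so these are half balls and half cylinders.
A center at the origin is omitted.
We write $L^{p,q}=L^p_tL^q_x$, and $\overline f_B$ for the spatial mean of $f$ over $B$.
The Riesz transforms are denoted by $R_i$, and repeated indices are summed.
Constants implied by $\lesssim$ depend only on the exponents.

If $N(S,\rho)$ is the least number of balls of radius $\rho$ that cover $S$ in the metric $\max\{|x-y|,|t-s|^{1/2}\}$, then
\[
\dim_B S=\limsup_{\rho\to0}\frac{\log N(S,\rho)}{\log(1/\rho)} .
\]

Following \cite{GKT}, we attach to $\lambda\in(1,2)$ the exponents $\kappa$ and $\kappa^*$ given by
\[
\frac2\lambda+\frac3\kappa=4,\qquad \frac2\lambda+\frac3{\kappa^*}=3 .
\]
Thus $\kappa^*$ is the Sobolev exponent of $\kappa<3/2$, and $\kappa^*>2$ if $\lambda\le5/4$.
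On any cylinder, H\"older's inequality gives
\begin{equation}
\label{interp}
\norm{|w|^2}_{L^{\lambda,\kappa^*}}+\norm{|w||g|}_{L^{\lambda,\kappa}}
\lesssim\big(\norm{w}_{L^{2,6}}+\norm{g}_{L^2}\big)^{2/\lambda}\norm{w}_{L^{\infty,2}}^{2-2/\lambda}.
\end{equation}

We work with the same classes of solutions as \cite{WY}.

\begin{definition}
A \emph{suitable weak solution} in $\Omega\times(0,T)$ is a distributional solution $(u,\Pi)$ of \eqref{NS} with these properties.
\begin{enumerate}[(1)]
\item $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$.
\item If $\Omega=\R^3$, then $\Pi\in L^{3/2}$. If $\Omega=\R^3_+$, then $\Pi\in L^{\lambda,\kappa^*}$ and $\nabla^2u,\nabla\Pi\in L^{\lambda,\kappa}$ for some $\lambda\in(1,2)$.
\item For a.e.\ $t$ and all $0\le\phi\in C_c^\infty(\R^3\times(0,\infty))$,
\begin{equation}
\label{lei}
\begin{split}
&\int_\Omega(|u|^2\phi)(x,t)\,dx+2\int_0^t\!\!\int_\Omega|\nabla u|^2\phi\\
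&\qquad\le\int_0^t\!\!\int_\Omega |u|^2(\phi_t+\Delta\phi)+(|u|^2+2\Pi)\,u\cdot\nabla\phi .
\end{split}
\end{equation}
\end{enumerate}
Suitability in a cylinder is defined in the same way, with $\phi$ vanishing near the bottom and the curved side, and with $u=0$ required only on the flat side, if there is one.
\end{definition}

\section{Auxiliary lemmas}
\label{S4}

We first state the $\ep$-regularity theorem that we take from the literature.
For a half cylinder, suitability is understood with the exponent $\lambda$ of the statement.

\begin{lemma}[\cite{V07,GKT}]
\label{classical}
For $1<\lambda<2$ there are $\ep_0,\theta_0\in(0,1)$ such that, if $(u,\Pi)$ is suitable in $Q(1)$ and
\[
\norm{u}_{L^{\infty,2}(Q(1))}+\norm{\nabla u}_{L^2(Q(1))}+\norm{\Pi-\overline\Pi_{B(1)}}_{L^{\lambda,\kappa^*}(Q(1))}\le\ep_0,
\]
then $u$ is uniformly H\"older continuous in $Q(\theta_0)$.
\end{lemma}

The interior case is the criterion \eqref{Vas}, that is, \cite[Theorem 1]{V07}.
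Its conclusion is that $u$ is bounded.
H\"older continuity follows in the usual way: in a smaller cylinder the spatial derivatives of $u$ are bounded by \cite{Serrin}, and the equations then give $\nabla\Pi,u_t\in L^{\lambda,\infty}$.
The boundary case is in \cite[Section 2]{GKT} (Lemma 2.6 and its iteration in the proof of Lemma 2.5, in the arXiv numbering).
There the velocity need only be small in $L^3$.

A familiar absorption argument, found for instance in \cite{GKT,V10}, puts this in the form we use.

\begin{lemma}
\label{crit}
For $1<\lambda\le5/4$ there are $\ep,\theta\in(0,1)$ such that, if $(u,\Pi)$ is suitable in $Q(1)$ and
\[
\norm{u}_{L^{2,6}(Q(1))}+\norm{\Pi-\overline\Pi_{B(1)}}_{L^{\lambda,\kappa^*}(Q(1))}\le\ep,
\]
then $u$ is uniformly H\"older continuous in $Q(\theta)$.
\end{lemma}

\begin{proof}
Normalize $\overline\Pi_{B(1)}=0$.
Take $\phi=\psi^2$ in \eqref{lei}, where $\psi$ is a cut-off for $Q(1)$ equal to $1$ on $Q(1/2)$.
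The finite quantity $X=\norm{\psi u}_{L^{\infty,2}}+\norm{\psi\nabla u}_{L^2}$ satisfies
\[
X^2\lesssim\norm{u}_{L^2}^2+\norm{\psi u}_{L^{\infty,2}}\big(\norm{u}_{L^{2,4}}^2+\norm{\Pi}_{L^{1,2}}\big)\lesssim\ep^2+\ep X,
\]
with norms over $Q(1)$.
Hence $X\lesssim\ep$, and for small $\ep$ Lemma \ref{classical}, rescaled to $Q(1/2)$, applies.
\end{proof}

The next two linear estimates are used only at the boundary.
Part (i) is in \cite{GS}.
Part (ii) is \cite[Propositions 1 and 2]{S00}, combined with Poincar\'e's inequality and rescaled; see also \cite{SS}.

\begin{lemma}[\cite{GS,S00}]
\label{stokes}
Let $\Omega=\R^3_+$ and $1<p,q<\infty$, and consider the Stokes system
\begin{equation}
\label{St}
v_t-\Delta v+\nabla P=f,\qquad\Div v=0,\qquad v|_{x_3=0}=0.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $I$ is a bounded interval and $f\in L^{p,q}(\Omega\times I)$, then \eqref{St} has a unique solution $v\in L^p(I;W^{2,q}(\Omega))$ with zero initial value such that
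\[
\norm{v_t}_{L^{p,q}}+\norm{\nabla^2v}_{L^{p,q}}+\norm{\nabla P}_{L^{p,q}}\lesssim\norm{f}_{L^{p,q}}.
\]
The constant is independent of $I$, and the solution is the same for all pairs $(p,q)$ with $f\in L^{p,q}$.
\item If \eqref{St} holds in $Q(L)$ with $f=0$ and $v,\nabla v,\nabla^2v,v_t,\nabla P\in L^p(Q(L))$, then for $q\ge p$,
\[
\norm{\nabla P}_{L^{p,q}(Q(L/4))}\lesssim L^{3/q-3/p}\big(L^{-1}\norm{\nabla v}_{L^p(Q(L))}+\norm{\nabla P}_{L^p(Q(L))}\big).
\]
\end{enumerate}
\end{lemma}

We also need the standard fact \cite{SvW,GS} that
\begin{equation}
\label{Fint}
F\in (L^1+L^\infty)(\Omega\times(\tau,T))\qquad\text{for every }\tau>0 .
\end{equation}
Indeed, \eqref{interp} gives $u\in L^{10/3}$ and $u\cdot\nabla u\in L^{\lambda,\kappa}$ for all $\lambda\in(1,2)$, including $\lambda=\kappa=5/4$.
In $\R^3$ it follows that $\partial_k\Pi=R_kR_i(u\cdot\nabla u_i)\in L^{5/4}$.
In $\R^3_+$, take a smooth $\zeta(t)$ that vanishes near $0$ and equals $1$ for $t\ge\tau$.
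Then $\zeta u$ solves \eqref{St} with $f=\zeta'u-\zeta u\cdot\nabla u$.
Lemma \ref{stokes}(i) and the uniqueness of weak solutions of the Stokes system give $u_t,\nabla^2u,\nabla\Pi\in L^2+L^{\lambda,\kappa}$ for $t>\tau$.
This proves \eqref{Fint}.
It also shows that $(u,\Pi-\overline\Pi_{B(x,\rho)})$ is suitable with every $\lambda\in(1,2)$ in each half cylinder $Q(z,\rho)$ with $\rho^2<t$.

Finally, we rewrite \eqref{small} in units in which the small radius is $1$.

\begin{lemma}
\label{scale}
Let $(u,\Pi)$ be suitable in $\Omega\times(0,T)$, and let $d>1$, $1<\lambda\le5/4$ and $\eta>0$.
There is $\delta>0$ with the following property.
Suppose that \eqref{small} holds with $\rho<\min\{1,\sqrt{t_0}\}$.
Put $r=\rho^d$ and $L=\rho/r$, and replace $(u,\Pi)$ by the solution $(ru,r^2\Pi)(x_0+rx,t_0+r^2t)$.
Then, with norms over $Q(L)$,
\begin{align}
\norm{\nabla u}_{L^2}+\norm{\nabla u}_{L^2}^{2/\lambda}\norm{u}_{L^{\infty,2}}^{2-2/\lambda}&\le\eta,\label{H1}\\
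\norm{u}_{L^{10/3}}+\norm{u\cdot\nabla u}_{L^{5/4}}+\norm{\nabla\Pi}_{L^{5/4}}&\le\eta\, r^{-1/5}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Let $M$ be the norm of the original velocity in $L^{\infty,2}(\Omega\times(0,T))$.
The right side of \eqref{small} is $\delta r^\lambda\le\delta r$.
Changing variables, we find
\begin{gather*}
\norm{\nabla u}_{L^2}^2\le\delta r^{\lambda-1}\le\delta,\qquad \norm{u}_{L^{\infty,2}}^2\le M^2r^{-1},\\
\norm{u}_{L^{10/3}}^{10/3}\le\delta r^{-2/3},\qquad \norm{\nabla\Pi}_{L^{5/4}}^{5/4}\le\delta r^{-1/4}.
\end{gather*}
So the left side of \eqref{H1} is at most $\delta^{1/2}+\delta^{1/\lambda}M^{2-2/\lambda}$, and that of \eqref{H2} is at most $(\delta^{3/10}+2\delta^{4/5})r^{-1/5}$.
\end{proof}

\section{Proof of Theorem \ref{thmi}}
\label{S5}

\begin{proof}[Proof of Proposition \ref{propi}]
Rescale as in Lemma \ref{scale}, with a small $\eta$ that will depend only on $\lambda$.
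Since $d=19/17$, we have $L=\rho^{-2/17}$, and the right side of \eqref{H2} is $\eta L^{19/10}$.
Choose $\rho_0$ so that $L\ge4$.

\begin{enumerate}[\bfseries{Step} 1)]
\item \emph{The mean velocity.}
Fix $\chi_1\in C_c^\infty(B(1))$ with integral $1$, and set
\[
\chi(x)=L^{-3}\chi_1(x/L),\qquad a(t)=\int\chi u\,dx,\qquad c=\int_{-1}^0a(t)\,dt .
\]
By \eqref{NS}, $a$ is absolutely continuous, and
\[
a'=-\int\nabla\chi\cdot\nabla u\,dx-\int\chi\,(u\cdot\nabla u+\nabla\Pi)\,dx .
\]
We have $\norm{\chi}_{L^{10/7}}\lesssim L^{-9/10}$, $\norm{\nabla\chi}_{L^2}\lesssim L^{-5/2}$ and $\norm{\chi}_{L^5}\lesssim L^{-12/5}$.
Therefore H\"older's inequality, \eqref{H1} and \eqref{H2} give
\begin{equation}
\label{mean}
|c|\lesssim\eta L,\qquad \sup_{-1<t<0}|a(t)-c|\le\int_{-1}^0|a'|\,dt\lesssim\eta .
\end{equation}
For small $\eta$ we thus have $|c|\le L/4$, and the moving ball $B(ct,1)$ stays in $B(L/2)$ for $-1<t<0$.

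Let $w=(u-a)\mathbf 1_{B(L)}$.
The Poincar\'e--Sobolev and H\"older inequalities give, with constants independent of $L$ by scaling,
\begin{equation}
\label{fluct}
\norm{w(t)}_{L^6}\lesssim\norm{\nabla u(t)}_{L^2(B(L))},\qquad \norm{w(t)}_{L^2}\lesssim\norm{u(t)}_{L^2(B(L))}.
\end{equation}

\item \emph{The pressure.}
Let $P=R_iR_j(w_iw_j)$.
By the Calder\'on--Zygmund theorem, \eqref{interp}, \eqref{fluct} and \eqref{H1},
\begin{equation}
\label{near}
\norm{P}_{L^{\lambda,\kappa^*}(\R^3\times(-1,0))}\lesssim\eta .
\end{equation}
Since $\Div u=0$, we have $-\Delta\Pi=\partial_i\partial_j(w_iw_j)$ in $B(L)$.
Hence $h=\Pi-\overline\Pi_{B(L)}-P$ is harmonic in $B(L)$ for a.e.\ $t$.
The gradient estimate for harmonic functions and the Poincar\'e and H\"older inequalities yield
\[
\sup_{B(L/2)}|\nabla h|\lesssim L^{-4}\norm{h}_{L^1(B(L))}\lesssim L^{-12/5}\norm{\nabla\Pi}_{L^{5/4}(B(L))}+\norm{P}_{L^{\kappa^*}(\R^3)}.
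\]
As $\lambda\le5/4$, it follows from \eqref{H2} and \eqref{near} that
\begin{equation}
\label{far}
\norm{\nabla h}_{L^{\lambda,\infty}(B(L/2)\times(-1,0))}\lesssim\eta .
\end{equation}

\item \emph{The moving frame.}
By Galilean invariance, the pair
\[
\tilde u(x,t)=u(x+ct,t)-c,\qquad\tilde\Pi(x,t)=\Pi(x+ct,t)
\]
is suitable in $Q(1)$.
(For its local energy inequality, add to \eqref{lei} the equation \eqref{NS} tested with $-2c\phi$, and change variables.)
Write $u-c=w+(a-c)$ and $\Pi-\overline\Pi_{B(L)}=P+h$ on the moving ball.
Then \eqref{H1} and \eqref{mean}--\eqref{far} give
\[
\norm{\tilde u}_{L^{2,6}(Q(1))}+\norm{\tilde\Pi-\overline{\tilde\Pi}_{B(1)}}_{L^{\lambda,\kappa^*}(Q(1))}\lesssim\eta .
\]
For small $\eta$, Lemma \ref{crit} shows that $\tilde u$ is H\"older continuous in $Q(\theta)$.
Since $|c|\le L/4$ and $L\ge4$, the velocity $u$ is H\"older continuous in $Q(\theta/L)$.
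\end{enumerate}

In the original variables this is the cylinder $Q(z_0,\theta r/L)$, whose radius does not depend on $z_0$.
The strict inequality \eqref{small} persists when $t_0$ is increased slightly, so $u$ is H\"older continuous in a full neighborhood of $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi}]
By \eqref{Fint}, $F\le G+C$ on $\Omega\times(\tau/2,T)$, with $0\le G\in L^1$ and $C$ constant.
Let $\rho$ be small, and let $z_1,\dots,z_N$ be singular points in $\{t\ge\tau\}$ at mutual parabolic distances at least $2\rho$.
The cylinders $Q(z_k,\rho)$ are disjoint, and \eqref{small} fails on each of them.
Hence
\[
N\big(\delta\rho^{\lambda d}-C|Q(1)|\rho^5\big)\le\norm{G}_{L^1},
\]
and so $N=O(\rho^{-\lambda d})$.
For a maximal such family, the balls of radius $2\rho$ about the $z_k$ cover the singular points in $\{t\ge\tau\}$.
The dimension is therefore at most $\lambda d$, and we let $\lambda\downarrow1$.
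\end{proof}

\begin{remark}
If one quotes the criterion \eqref{HWZ} with $(p,q)=(2,6)$, as \cite{WY} does, then Lemmas \ref{classical} and \ref{crit} can be skipped.
Lemma \ref{scale} and this section then apply with $\lambda=1$ and $\kappa^*=3$, and give $N=O(\rho^{-19/17})$.
\end{remark}

\section{Proof of Theorem \ref{thmb}}
\label{S6}

The counting argument above applies unchanged to half cylinders, so only Proposition \ref{propb} remains.
We use Seregin's splitting of the pressure \cite{S02}, which also underlies the boundary estimates in \cite{GKT,CY,WY}.

\begin{proof}[Proof of Proposition \ref{propb}]
Rescale as in Lemma \ref{scale}.
Now $d=11/10$, so $L=\rho^{-1/10}$ and the right side of \eqref{H2} is $\eta L^{11/5}$.
Again choose $\rho_0$ so that $L\ge4$.

\begin{enumerate}[\bfseries{Step} 1)]
\item \emph{The velocity and the forced pressure.}
Since $u$ vanishes on the flat side, the Poincar\'e--Sobolev inequality gives
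\begin{equation}
\label{bvel}
\norm{u}_{L^{2,6}(Q(L))}\lesssim\norm{\nabla u}_{L^2(Q(L))}\le\eta .
\end{equation}
Let $f=-\mathbf 1_{Q(L)}\,u\cdot\nabla u$.
Then $\norm{f}_{L^{\lambda,\kappa}}\lesssim\eta$ by \eqref{interp}, \eqref{bvel} and \eqref{H1}, and $\norm{f}_{L^{5/4}}\le\eta L^{11/5}$ by \eqref{H2}.
The solution $(v,P)$ of \eqref{St} in $\R^3_+\times(-L^2,0)$ given by Lemma \ref{stokes}(i) therefore satisfies
\begin{equation}
\label{bnear}
\norm{\nabla P}_{L^{\lambda,\kappa}}\lesssim\eta,\qquad
\norm{\nabla^2v}_{L^{5/4}}+\norm{\nabla P}_{L^{5/4}}\lesssim\eta L^{11/5}.
\end{equation}

\item \emph{The remaining pressure.}
The pair $(w,h)=(u-v,\Pi-P)$ solves \eqref{St} in $Q(L)$ with zero force.
By the discussion of \eqref{Fint}, it has the integrability required in Lemma \ref{stokes}(ii) for $p=5/4$.
From \eqref{H2} and \eqref{bnear} we get $\norm{\nabla h}_{L^{5/4}(Q(L))}\lesssim\eta L^{11/5}$.
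H\"older's inequality and the Sobolev inequality $\norm{\nabla v}_{L^{15/7}(\R^3_+)}\lesssim\norm{\nabla^2v}_{L^{5/4}(\R^3_+)}$ give
\[
L^{-1}\norm{\nabla w}_{L^{5/4}(Q(L))}\lesssim L^{1/2}\norm{\nabla u}_{L^2(Q(L))}+\norm{\nabla v}_{L^{5/4,15/7}}\lesssim\eta L^{11/5}.
\]
Apply Lemma \ref{stokes}(ii) with $p=5/4$ and $q=15$, so that $3/q-3/p=-11/5$.
Since $L\ge4$, we obtain
\begin{equation}
\label{bfar}
\norm{\nabla h}_{L^{\lambda,\kappa}(Q(1))}\lesssim\norm{\nabla h}_{L^{5/4,15}(Q(L/4))}\lesssim\eta .
\end{equation}
\end{enumerate}

By \eqref{bvel}--\eqref{bfar} and the Poincar\'e--Sobolev inequality,
\[
\norm{u}_{L^{2,6}(Q(1))}+\norm{\Pi-\overline\Pi_{B(1)}}_{L^{\lambda,\kappa^*}(Q(1))}\lesssim\eta .
\]
For small $\eta$, Lemma \ref{crit} shows that $u$ is H\"older continuous in $Q(\theta)$, up to the flat side.
Increasing $t_0$ slightly, as in Section \ref{S5}, we conclude that $z_0$ is regular.
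\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CY} H. J. Choe and M. Yang, The Minkowski dimension of boundary singular points in the Navier--Stokes equations, arXiv:1805.04724.

\bibitem{CV} K. Choi and A. Vasseur, Estimates on fractional higher derivatives of weak solutions for the Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 899--945.

\bibitem{GS} Y. Giga and H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains, \emph{J. Funct. Anal.} 102 (1991), 72--94.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Regularity criteria for suitable weak solutions of the Navier--Stokes equations near the boundary, \emph{J. Differential Equations} 226 (2006), 594--618; arXiv:math/0505190.

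\bibitem{HWZ} C. He, Y. Wang and D. Zhou, New $\ep$-regularity criteria of suitable weak solutions of the 3D Navier--Stokes equations at one scale, \emph{J. Nonlinear Sci.} 29 (2019), 2681--2698.

\bibitem{KY} Y. Koh and M. Yang, The Minkowski dimension of interior singular points in the incompressible Navier--Stokes equations, \emph{J. Differential Equations} 261 (2016), 3137--3148.

\bibitem{Ku} I. Kukavica, The fractal dimension of the singular set for solutions of the Navier--Stokes system, \emph{Nonlinearity} 22 (2009), 2889--2900.

\bibitem{KP} I. Kukavica and Y. Pei, An estimate on the parabolic fractal dimension of the singular set for solutions of the Navier--Stokes system, \emph{Nonlinearity} 25 (2012), 2775--2783.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{LCR1} Y. Lu, R. Chi and W. Ren, An $\ep$-regularity criterion at one scale for 3-D Navier--Stokes equations and improved upper bound on the box dimension of the interior singular set, preprint, arXiv:2610.17569.

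\bibitem{LCR2} Y. Lu, R. Chi and W. Ren, Minkowski dimensions of boundary singular point set of 3D Navier--Stokes equations at half-space or bounded $C^{1,1}$ domain at most are one, preprint, arXiv:2612.44562.

\bibitem{RWW} W. Ren, Y. Wang and G. Wu, Remarks on the singular set of suitable weak solutions to the 3D Navier--Stokes equations, arXiv:1709.01319.

\bibitem{RS} J. C. Robinson and W. Sadowski, Almost-everywhere uniqueness of Lagrangian trajectories for suitable weak solutions of the three-dimensional Navier--Stokes equations, \emph{Nonlinearity} 22 (2009), 2093--2099.

\bibitem{S00} G. Seregin, Some estimates near the boundary for solutions to the non-stationary linearized Navier--Stokes equations, \emph{Zap. Nauchn. Sem. POMI} 271 (2000), 204--223.

\bibitem{S02} G. Seregin, Local regularity of suitable weak solutions to the Navier--Stokes equations near the boundary, \emph{J. Math. Fluid Mech.} 4 (2002), 1--29.

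\bibitem{SS} G. Seregin and T. Shilkin, The local regularity theory for the Navier--Stokes equations near the boundary, arXiv:1402.7181.

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.

\bibitem{SvW} H. Sohr and W. von Wahl, On the regularity of the pressure of weak solutions of Navier--Stokes equations, \emph{Arch. Math.} 46 (1986), 428--439.

\bibitem{V07} A. Vasseur, A new proof of partial regularity of solutions to Navier--Stokes equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 14 (2007), 753--785.

\bibitem{V10} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1189--1204.

\bibitem{WW} Y. Wang and G. Wu, On the box-counting dimension of the potential singular set for suitable weak solutions to the 3D Navier--Stokes equations, \emph{Nonlinearity} 30 (2017), 1762--1772.

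\bibitem{WY} Y. Wang and M. Yang, Improved bounds for box dimensions of potential singular points to the Navier--Stokes equations, arXiv:1812.00900.

\end{thebibliography}

\end{document}
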